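\documentclass[prb,aps,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}
\title{The correlation length at the onset of the spin pseudogap.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We calculate the temperature, $T_{cr}$, at which the uniform spin susceptibility of a nearly antiferromagnetic plane reaches its maximum, and the correlation length, $\xi_{cr}$, at that temperature. In the analysis of NMR experiments on the cuprates $\xi_{cr}$ has so far been fixed by an ansatz. We add to the $O(N)$ non-linear $\sigma$-model the leading correction to scaling for the uniform susceptibility, and solve the resulting theory at $N=\infty$. We show that for undamped spin waves there is exactly one maximum at each doping, that $T_{cr}$ falls monotonically with doping, and that $\xi_{cr}$ is stationary at the quantum critical point; it changes by less than $30\%$ over a range in which $T_{cr}$ changes almost ninefold. We prove that on the disordered side Landau damping of any strength ends the pseudogap line at a finite distance from the critical point, while strong damping removes the line altogether. The stationarity is lifted at order $1/N$, where we estimate $d\ln\xi_{cr}/d\ln T_{cr}\simeq-1.9/N$. We also express $\xi_{cr}$ in terms of the curvature of the Knight shift at its maximum. The theory is controlled when $\xi_{cr}$ is large compared with the lattice spacing, a condition which the cuprates meet only marginally.
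\end{abstract}
\maketitle

\section{Introduction}

The spin pseudogap of the underdoped cuprates was first seen as a maximum in the temperature dependence of the uniform spin susceptibility, $\chi_0$ \cite{Johnston,Alloul}. Its relation to the antiferromagnetic correlations has usually been discussed in terms of the non-linear $\sigma$-model \cite{CHN,CSY}. This model has a quantum critical (QC) regime, with dynamical exponent $z=1$, in which both $\chi_0$ and the inverse correlation length, $1/\xi$, are linear in $T$. Sokol and Pines \cite{SP} identified such a regime in the copper relaxation rates.

Barzykin and Pines \cite{BP}, hereafter BP, then used NMR data to construct magnetic phase diagrams for YBa$_2$Cu$_3$O$_{6+x}$ and La$_{2-x}$Sr$_x$CuO$_4$. They found that the scaling regime ends at a temperature $T_{cr}$ close to the maximum of $\chi_0$, that $T_{cr}$ falls nearly linearly with doping, and that the pseudogap disappears in overdoped samples. Following a suggestion of Monthoux and Pines \cite{MP}, they assumed that $\xi(T_{cr})$ does not depend on doping, and took it to be two lattice spacings. All their absolute values of $\xi$ rest on this ansatz. They could not obtain it from the $\sigma$-model, whose scaling function for $\chi_0$ has no maximum.

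Later work has supported the ansatz without deriving it. If doping is assumed only to rescale the exchange constant of a Heisenberg model \cite{BP09,Andrei}, a fixed $\xi(T_{cr})$, of order unity, follows from that assumption. Chalopin {\em et al} \cite{Chalopin} find in a Hubbard model simulator that the staggered structure factor is a function of $T$ divided by a single doping-dependent scale, which lies close to the temperature of the maximum; they note that no formal relation between the two has been established. The maximum has been obtained numerically in two-particle self-consistent theory \cite{VT26}, and in a $1/N$ expansion for the undoped classical antiferromagnet \cite{Garanin}. The weak coupling criterion for a single-particle pseudogap, $\xi\sim v_F/\pi T$ \cite{VT}, does not give a fixed length.

In the present paper we calculate $T_{cr}$, which we define as the position of the maximum, and $\xi_{cr}=\xi(T_{cr})$. We use the damped $\sigma$-model of Sachdev {\em et al} \cite{SCS} with one further ingredient, the dependence of its coupling constant on the uniform field. This ingredient is not new. It is the non-linear scaling field of the theory of critical phenomena \cite{AF}, and it gives the energy-like term in the susceptibility of an antiferromagnet found by Fisher \cite{Fisher}. Non-universal terms in $\chi_0$ near a metallic critical point were studied in Refs.~\cite{IM,SCS}. What is new, to our knowledge, is the solution for the maximum which this term produces, and the results for $\xi_{cr}$ and for the end of the pseudogap line which follow from it.

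Our paper is organized as follows. Section II defines the model. In Section III we obtain the pseudogap line in closed form. Section IV treats Landau damping, the other corrections to scaling, and finite $N$. In Section V we apply the results to NMR experiments, and Section VI contains our conclusions.

\section{The $\sigma$-model in a uniform field.}

We set $\hbar$, $k_B$ and the lattice constant to unity, and write $h=g\mu_BH$. The staggered field ${\bf n}$ has $N$ components and obeys the constraint ${\bf n}^2=N\Phi$, where $\Phi$ is proportional to the inverse coupling constant. The uniform field makes two of the components precess. Symmetry also allows it to change the constraint,
\begin{equation}
N\Phi\rightarrow N\Phi-Ah^2/c^2,
\label{A}
\end{equation}
where $c$ is the spin wave velocity. We take $A>0$, which means that uniform and staggered moments compete. For example, if the carriers have susceptibility $\chi_f$ and their moment $m=\chi_fh$ uses up part of the spin length, so that ${\bf n}^2+bm^2$ is fixed, then $A=bc^2\chi_f^2$. We show in Section IV that Eq.~(\ref{A}) gives the leading correction to scaling for $\chi_0$.

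At $N=\infty$ the constraint generates a mass, $M=c/\xi$. With
\begin{equation}
D_n=\omega_n^2+\gamma|\omega_n|+M^2,\qquad {\cal D}_n=c^2q^2+D_n,
\end{equation}
where $\omega_n=2\pi nT$ and $\gamma$ is the Landau damping, the free energy is the stationary value with respect to $M^2$ of
\begin{eqnarray}
F&=&\frac T2\sum_n\int\frac{d^2q}{4\pi^2}\left[(N-2)\ln{\cal D}_n+2\ln({\cal D}_n+2i\zeta\omega_nh-h^2)\right]\nonumber\\
&&-\frac{M^2}{2}\left(N\Phi-\frac{Ah^2}{c^2}\right)-\frac{\chi_fh^2}{2}.
\label{F}
\end{eqnarray}
In an insulator $\zeta=1$; in a metal the quasiparticles can renormalize the precession term \cite{SCS}. We take $\gamma$ to be independent of $h$. Eq.~(\ref{F}) defines the model which we solve.

Since $F$ is stationary, the shift of $M^2$ in the field does not contribute to $\chi_0=-\partial_h^2F$. We obtain
\begin{equation}
T\sum_n\int\frac{d^2q}{4\pi^2}\frac1{{\cal D}_n}=\Phi,\qquad
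\chi_0=\chi_f+2\Phi-T\sum_n\int\frac{d^2q}{4\pi^2}\frac{4\zeta^2\omega_n^2}{{\cal D}_n^2}-\frac{A}{\xi^2}.
\end{equation}
We integrate over $cq<\Lambda$ and define
\begin{equation}
W=T\sum_n\ln\frac{D_n}{D_n+\Lambda^2},\qquad
\hat\chi=-2T\sum_n\omega_n^2\left[\frac1{D_n}-\frac1{D_n+\Lambda^2}\right],
\label{defs}
\end{equation}
subtracting from each its value at $M=T=0$ and then letting $\Lambda\rightarrow\infty$. The two equations become
\begin{equation}
W(M,T)=\Delta,\qquad \chi_0={\rm const}+\frac{\zeta^2}{2\pi c^2}\left(\hat\chi-aM^2\right).
\label{main}
\end{equation}
Here $a=2\pi A/\zeta^2$ and $\Delta=4\pi c^2(\Phi_c-\Phi)$, with $\Phi_c$ the critical value of $\Phi$. As usual, doping is taken to increase the coupling constant, and hence $\Delta$. The ground state is ordered for $\Delta<0$ and disordered for $\Delta>0$.

The coupling $A$ introduces one energy and one length,
\begin{equation}
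M_0=\frac{\sqrt5}{2a},\qquad \xi_0=\frac c{M_0}=\frac{4\pi Ac}{\sqrt5\,\zeta^2}.
\label{xi0}
\end{equation}
The continuum description of the maximum is controlled when $\xi_0\gg1$. The region $|\Delta|\sim M_0$ then occupies a relative range of order $1/\xi_0$ in the coupling constant. Across it $c$, $A$ and $\zeta$, which are smooth functions of doping, may be treated as constants.

To find the slope of $\chi_0(T)$ we use the Abel-Plana formula. If $G$ is analytic in the upper half plane and real on the imaginary axis, then
\[
T\sum_nG(i|\omega_n|)-\int\frac{d\omega}{2\pi}G(i|\omega|)=\frac2\pi\int_0^\infty d\omega\,n_B(\omega)\,{\rm Im}\,G(\omega),
\]
where $n_B$ is the Bose function. Let $\varphi(\omega)=-\arg(M^2-\omega^2-i\gamma\omega)$, a phase which rises from $0$ to $\pi$. The thermal parts of $W$ and $\hat\chi$ are then $-(2/\pi)\int n_B\varphi\,d\omega$ and $(4/\pi\gamma)\int n_B\,\omega\sin^2\!\varphi\,d\omega$. Their temperature derivatives involve the integral
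\begin{equation}
\langle\cdots\rangle=\int_0^\infty dy\,w(y)(\cdots),\qquad w=\frac{y}{4\sinh^2(y/2)},\qquad y=\frac\omega T.
\end{equation}
We have $\partial_TW=-(2/\pi)\langle\varphi\rangle<0$ and $\partial W/\partial M^2=T\sum_nD_n^{-1}>0$. Hence $M$ increases with $T$ at fixed $\Delta$, and along this path
\begin{equation}
\frac{d\hat\chi}{dM^2}=2T\sum_n\frac{\omega_n^2}{D_n^2}+2K\,T\sum_n\frac1{D_n},\qquad
K=\frac{\langle\omega\sin^2\!\varphi\rangle}{\gamma\langle\varphi\rangle}.
\label{slope}
\end{equation}
The susceptibility rises with temperature when this quantity exceeds $a$, and falls when it is less than $a$.

\section{The pseudogap line.}

In this section we take $\gamma=0$. We write $u=M/2T$ and introduce
\begin{equation}
L=\ln(2\sinh u),\quad p=u\coth u,\quad S=p-L,\quad C=\frac{u^2}{\sinh^2u},\quad \kappa=\frac CS.
\end{equation}
The positive functions $S$ and $C$ are the entropy and specific heat of an oscillator of frequency $M$. Their derivatives obey
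\begin{equation}
uL'=p,\qquad up'=p-C>0,\qquad uS'=-C,\qquad uC'=-2(p-1)C.
\label{der}
\end{equation}
The sums in Eq.~(\ref{defs}) give the known results \cite{CSY},
\begin{equation}
2TL(u)=\Delta,\qquad \hat\chi=M\coth u.
\label{gap}
\end{equation}
At the critical point $u=u_0=\ln[(1+\sqrt5)/2]$, for which $L=0$ and $\coth u_0=\sqrt5$. Thus $M=\Theta T$ there, with $\Theta=2u_0=0.962$.

Since $ML/u$ is constant at fixed $\Delta$, we have $d\ln u/d\ln M=-L/S$. It follows that
\begin{equation}
\sigma\equiv\frac{d\ln M}{d\ln T}=\frac Sp,\qquad R\equiv\frac{d\hat\chi}{dM}=\frac{p+\kappa L}{u}.
\label{R}
\end{equation}
The condition for an extremum of $\chi_0$ is $R=2aM$. From Eq.~(\ref{der}) we find $u\kappa'=\kappa(\kappa-2p+2)$, and so
\begin{equation}
u^2R'=L\,\kappa\,(\kappa-2p+2).
\label{Rprime}
\end{equation}

We need two inequalities, valid for all $u>0$:
\begin{equation}
\kappa>2p-2,\qquad \kappa(\kappa-2p+1)<1.
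\label{ineq}
\end{equation}
To prove the first, consider $C/(2p-2)-S$. It vanishes as $u\rightarrow\infty$, and its derivative, $-Cp'/[2(p-1)^2]$, is negative. It is therefore positive, as required. The second inequality states that $\kappa<\kappa_+$, where $\kappa_+$ is the positive solution of $\kappa_+-1/\kappa_+=2p-1$. The function $S-C/\kappa_+$ vanishes as $u\rightarrow\infty$, and its derivative is
\[
\frac{C}{u\kappa_+^2}\left(u\kappa_+'-1-\kappa_+\right).
\]
This is negative, since $u\kappa_+'<2up'<2p<1+\kappa_+$. Hence $S>C/\kappa_+$.

By Eq.~(\ref{Rprime}) and the first inequality, $R'$ has the sign of $L$. Thus $R$ has a single minimum, $R=\sqrt5$, at $u=u_0$. We can now establish the following properties of the phase diagram.

\bigskip
\noindent
{\Large$\bullet$} {\em For every $\Delta$ the susceptibility has exactly one extremum, which is a maximum.} As $T$ increases, $L=\Delta/2T$ moves monotonically toward zero, so that $R$ does not increase, while $M$ increases without bound. Hence $R-2aM$ decreases strictly, and is negative at high temperature. It is positive at low temperature, because $M\rightarrow0$ if $\Delta\le0$, while $M\rightarrow\Delta$ and $R\rightarrow\infty$ if $\Delta>0$.

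\bigskip
\noindent
{\Large$\bullet$} {\em The line of maxima is universal.} On setting $R=2aM$ in Eq.~(\ref{gap}) we obtain it in parametric form,
\begin{equation}
\frac{\xi_{cr}}{\xi_0}=\frac{\sqrt5}{R(u)},\qquad
\frac{T_{cr}}{M_0}=\frac{R(u)}{2\sqrt5\,u},\qquad
\frac{\Delta}{M_0}=\frac{R(u)L(u)}{\sqrt5\,u}.
\label{line}
\end{equation}
Each $\Delta$ corresponds to exactly one $u$, so $\Delta(u)$ is monotonic. It has the sign of $u-u_0$, and is therefore increasing.

\bigskip
\noindent
{\Large$\bullet$} {\em $T_{cr}$ falls strictly with doping.} Eqs.~(\ref{R}) and (\ref{Rprime}) give
\[
u^3(R/u)'=L\kappa(\kappa-2p+1)-p.
\]
For $L\ge0$ this is negative, by the second inequality and $L<p$. For $L<0$ the function $R/u$ decreases because $R$ does.

\bigskip
\noindent
{\Large$\bullet$} {\em $\xi_{cr}$ is stationary at the quantum critical point, where it takes its largest value, $\xi_0$.} This follows from the minimum of $R$. On expanding Eq.~(\ref{line}) about $u_0$, where $\kappa=4u_0/\sqrt5$, we find
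\begin{equation}
T_{cr}=\frac1\Theta\left(M_0-\frac{\Delta}{\sqrt5}\right)+O(\Delta^2),\qquad
\frac{\xi_{cr}}{\xi_0}=1-\frac{4u_0}{25}(\sqrt5-3u_0)\frac{\Delta^2}{M_0^2}+O(\Delta^3).
\label{exp}
\end{equation}

\bigskip
\noindent
Eq.~(\ref{exp}) contains both the linear fall of $T_{cr}$ found by BP and, to the same order, their ansatz. The coefficient of the first correction to the ansatz is only $0.061$. Further values are given in Table \ref{tab}. Over its range $T_{cr}$ changes by a factor of $8.9$, while $\xi_{cr}$ stays between $0.70\,\xi_0$ and $\xi_0$.

The reason for the stationarity is simple. To first order in $\Delta$, Eq.~(\ref{gap}) gives
\begin{equation}
M=\Theta T+\frac{\Delta}{\sqrt5},\qquad \hat\chi=\sqrt5\,M-\frac{4u_0}{\sqrt5}\Delta,
\label{lin}
\end{equation}
and therefore
\begin{equation}
\chi_0=\chi_{max}(\Delta)-A\left(\frac1\xi-\frac1{\xi_0}\right)^2.
\label{parabola}
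\end{equation}
Regarded as a function of $1/\xi$, the susceptibility is a parabola which doping shifts only vertically.

\section{Landau damping and other corrections.}

\subsection{Weak damping.}

From Eq.~(\ref{defs}) we have the exact relations
\begin{eqnarray}
W-2TL&=&T\sum_{n\ne0}\ln\left(1+\frac{\gamma|\omega_n|}{\omega_n^2+M^2}\right)-\int\frac{d\omega}{2\pi}\ln\left(1+\frac\gamma{|\omega|}\right),\label{WL}\\
\hat\chi&=&(M\partial_M+2\gamma\partial_\gamma)W,\label{chiW}
\end{eqnarray}
where the sum and the integral are cut off at the same large frequency. To first order in $\gamma/T$ the gap equation becomes $2TL=\tilde\Delta$, with
\begin{equation}
\tilde\Delta=\Delta+\frac\gamma\pi\left[\ln\frac{2\pi T}\gamma+1+{\rm Re}\,\psi(1+iu/\pi)\right],
\end{equation}
and $\psi$ the digamma function. Eq.~(\ref{chiW}) then gives $\hat\chi=M\coth u-(2\gamma/\pi)\ln(T/\gamma)$, plus $\gamma$ times a function of $u$ alone.

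We work to first order in both $\gamma$ and $\Delta$. In the terms proportional to $\gamma$ we may set $u=u_0$ and $T=M/\Theta$, while $M\coth u$ is given by Eq.~(\ref{lin}) with $\Delta$ replaced by $\tilde\Delta$. Hence
\begin{equation}
R=\sqrt5-\frac{\gamma}{\pi M}\left(2+\frac{4u_0}{\sqrt5}\right),\qquad
\xi_{cr}=\xi_0\left(1+0.407\,\frac\gamma{M_0}\right).
\label{weak}
\end{equation}
Weak damping moves the maximum to a longer correlation length.

\subsection{The end of the pseudogap line.}

We now take $\gamma>0$ to be arbitrary, and $\Delta\ge0$. The summand in Eq.~(\ref{WL}) is smaller than $\ln(1+\gamma/|\omega_n|)$. This function decreases with $|\omega_n|$, so the sum is smaller than the integral, and $\Delta\le2TL$. It follows that
\begin{equation}
M\ge\Delta,\qquad M\ge\Theta T,\qquad 2T\sum_n\frac1{D_n}\le\frac{\coth u}{M}\le\frac{\sqrt5}{M}.
\label{basic}
\end{equation}
We use these relations to bound Eq.~(\ref{slope}) in two ways.

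The first bound is useful at large $\gamma$. The first term of Eq.~(\ref{slope}) is at most $2T\sum_{n\ne0}(|\omega_n|+\gamma)^{-2}\le2/\pi\gamma$. To bound $K$, let $\theta$ be the step function of $\omega-M$. Since $\sin^2\!\varphi\le\min(\varphi,1)$,
\[
\omega\sin^2\!\varphi\le M\varphi+(\omega-M)\theta.
\]
We write $w=\sum_{k\ge1}kye^{-ky}$ and $x=M/T$. The $k$th term contributes $(x+1/k)e^{-kx}$ to $\langle\theta\rangle$, and $T(x/k+2/k^2)e^{-kx}$ to $\langle(\omega-M)\theta\rangle$. Thus $\langle(\omega-M)\theta\rangle\le2T\langle\theta\rangle$. Moreover $\langle\theta\rangle\le(2/\pi)\langle\varphi\rangle$, because $\varphi\ge\pi/2$ for $\omega>M$. Therefore $\gamma K\le M+4T/\pi$, and
\begin{equation}
\frac{d\hat\chi}{dM^2}\le\frac1\gamma\left[\frac2\pi+\sqrt5\left(1+\frac4{\pi\Theta}\right)\right]<\frac6\gamma.
\label{b1}
\end{equation}

The second bound holds for $M\ge\gamma$. We have
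\[
\frac{d\varphi}{d\omega}=\frac{M^2+\omega^2}{\gamma\omega^2}\sin^2\!\varphi\ge\frac{\sin^2\!\varphi}{\gamma},\qquad
-\frac{d(yw)}{dy}=w\left(y\coth\frac y2-2\right)\le yw.
\]
An integration by parts gives $K\le\langle y\varphi\rangle/\langle\varphi\rangle$, and Jensen's inequality then gives $e^{K/2}\le\langle e^{y/2}\varphi\rangle/\langle\varphi\rangle$.

For the numerator we use $\varphi\le\sqrt2\,\pi\omega/M$. This follows from $\tan\varphi\le2\omega/M$ below $\omega=M/\sqrt2$, and from $\varphi\le\pi$ above it. The series for $w$ gives $\langle ye^{y/2}\rangle=\pi^2+7\sum_kk^{-3}<18.3$, so the numerator is less than $18.3\sqrt2\,\pi T/M$. For the denominator we use $\varphi\ge\arctan(\gamma\omega/M^2)\ge\pi\gamma\omega/4M^2$ for $\omega\le M$, together with $\int_0^\Theta yw\,dy>0.89$. The denominator therefore exceeds $0.89\,\pi\gamma T/4M^2$, and $e^{K/2}<120M/\gamma$. Since $\omega_n^2\le D_n$, Eqs.~(\ref{slope}) and (\ref{basic}) yield
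\begin{equation}
\frac{d\hat\chi}{dM^2}<\frac{\sqrt5}{M}\left[1+2\ln\frac{120M}\gamma\right].
\label{b2}
\end{equation}
The right hand side decreases with $M$, and $M\ge\Delta$. On comparing the two bounds with $a=\sqrt5/2M_0$ we reach two conclusions.

\bigskip
\noindent
{\Large$\bullet$} {\em For any $\gamma>0$ the pseudogap line ends at a finite $\Delta$.} The susceptibility falls with temperature at all $T$ as soon as $\Delta\ge\gamma$ and $\Delta>2M_0[1+2\ln(120\Delta/\gamma)]$.

\bigskip
\noindent
{\Large$\bullet$} {\em Strong damping removes the pseudogap.} If $\gamma\ge5.4M_0$, the susceptibility falls with temperature at all $T$ for every $\Delta\ge0$.

\bigskip
\noindent
The constants are not optimal, but the scale of the damping threshold is. At $\Delta=0$ and $T\rightarrow0$ we have $M\rightarrow0$, and the first term of Eq.~(\ref{slope}) tends to $2/\pi\gamma$. For $\gamma<2/\pi a\simeq0.57M_0$ the susceptibility therefore rises at low temperature. By Eq.~(\ref{b2}) it falls at high temperature, and so has a maximum.

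Thus for $\Delta\ge0$ a maximum requires that the fluctuations at the energy $M_0$ not lie deep in the overdamped, $z=2$, regime. This accounts, within the model, for the association which BP found between the pseudogap and $z=1$ behavior.

\subsection{Other couplings.}

Two further terms enter $\chi_0$ at order $T^2$ when $N=\infty$ and $\gamma=0$. A finite cutoff, or a soft constraint, replaces $\Delta$ by $\Delta-M^2/U$ both in the gap equation and in the full scaling part of the susceptibility, $M\coth u-\Delta$. The sharp cutoff used above has $U=-2\Lambda$. A temperature dependence of $\chi_f$ adds a term $-BT^2$ to $\hat\chi$.

At fixed $M$ we have $\partial(M\coth u-\Delta)/\partial\Delta=-(1+\kappa)$. The two terms therefore add $2M(1+\kappa)/U$ and $-BM/2u^2\sigma$ to $R$. To first order,
\begin{equation}
\frac{\xi_{cr}}{\xi_0}=\frac{\sqrt5}{R}\left[1-\frac{1+\kappa}{aU}+\frac{B}{4au^2\sigma}\right].
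\label{UB}
\end{equation}
When $|U|$ and $1/|B|$ are of the order of the cutoff, these corrections are of relative order $1/\xi_0$ at fixed $u$. Neither is stationary at $u_0$. A fixed $\xi_{cr}$ is thus a property of the coupling $A$, and not of an arbitrary correction to scaling.

\subsection{Finite $N$.}

We again take $\gamma=0$. For any $N$, Eq.~(\ref{A}) adds $-A\lambda/c^2$ to $\chi_0$, where $\lambda$ is the mean value of the Lagrange multiplier. Let $\nu$ be the correlation length exponent, $1/\nu=1+\delta$, and $v=\Delta/T^{1+\delta}$. Apart from terms independent of $T$, scaling gives
\begin{equation}
c^2\chi_0=T\,\Omega(v)-AT^{2-\delta}E(v),\qquad M=TX(v).
\label{scal}
\end{equation}
The second term is of relative order $T^{2-1/\nu}$. For $N=3$ this exponent is $0.595$, which is smaller than the usual correction-to-scaling exponent, $0.759$ \cite{Hasenbusch}. Eq.~(\ref{A}) therefore remains the leading correction for Heisenberg spins.

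The maximum is determined by
\[
\Omega-(1+\delta)v\Omega'=AT^{1-\delta}\left[(2-\delta)E-(1+\delta)vE'\right].
\]
We expand about $v=0$ and keep first order in $\delta=32/3\pi^2N$ \cite{CSY}. This gives
\begin{equation}
\frac{d\ln T_{cr}}{dv}=-\delta\frac{\Omega'}{\Omega}-\frac12\left(1-\frac\delta2\right)\frac{E'}{E}.
\end{equation}
At $N=\infty$, Eq.~(\ref{lin}) yields $\Omega'/\Omega=-2/5$, $E=X^2$ and $X'=1/\sqrt5$. At order $1/N$ the pole of the static propagator lies at $M^2=\lambda+\Sigma$, where $\Sigma$ is the one-loop self-energy \cite{CSY} at the imaginary wave vector $iM$. We now set $c=1$, write $P^2=q^2+\omega_n^2$, and let $\Pi$ be the bubble of two propagators. After the angular integration,
\begin{equation}
\Sigma=\frac2NT\sum_n\int\frac{d^2q}{4\pi^2}\frac{1}{\Pi(q,\omega_n)\sqrt{P^4+4M^2q^2}}.
\label{Sigma}
\end{equation}
Since $X^2/E\propto1+\Sigma/M^2$, we find at the critical point
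\begin{equation}
\frac{d\ln\xi_{cr}}{d\ln T_{cr}}=\delta\left(\frac12+\frac{2\Theta}{\sqrt5}\right)+\frac\Theta2\frac{\partial}{\partial x}\frac{\Sigma}{M^2}\bigg|_{x=\Theta}+O(1/N^2).
\label{drift}
\end{equation}
The divergent parts of $\Sigma$ are independent of $T$, proportional to $M^2$, or of order $\Delta^2$. They do not contribute to Eq.~(\ref{drift}), and we drop them.

It remains to evaluate the derivative. We have done this only approximately, by hand. In units $T=1$, with $\Delta=2L(x/2)$, the bubble at large $P$ is
\[
8P\Pi=1-\frac{4\Delta}{\pi P}+\frac1{P^3}\left[\frac{16x^3}{3\pi}-64\mu_2\frac{\omega_n^2}{P^2}+32(\mu_2-x^2\mu_0)\frac{q^2}{P^2}\right]+O(P^{-5}),
\]
where $\mu_k=\int_x^\infty\epsilon^kn_B\,d\epsilon/2\pi$. On subtracting the asymptotic form of the integrand in Eq.~(\ref{Sigma}) we obtain $N\Sigma/16=1/6+I_0+I_1$. The constant $1/6$ is the thermal part of the leading term, $1/P$. The static mode gives
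\[
I_0=\int_0^\infty\frac{dq}{2\pi}\left[f(q)-1-\frac{4\Delta q}{\pi(q^2+1)}\right],\qquad
\frac1f=\frac{8\sqrt{q^2+4x^2}}{\pi q}\sum_n\frac{{\rm arcsinh}(q/2m_n)}{\sqrt{q^2+4m_n^2}},
\]
with $m_n^2=x^2+\omega_n^2$. The term $I_1$ comes from the modes $n\ne0$, after the terms through $P^{-3}$ have been removed from their integrand.

Simpson's rule applied to Table \ref{ftab}, with the large-$q$ expansion for the tail, gives $I_0\simeq-0.25$ and $\partial_xI_0\simeq-0.48$. The terms of order $P^{-4}$ and $P^{-5}$ give the much smaller values $I_1\simeq0.03$ and $\partial_xI_1\simeq-0.03$. Thus $\partial_x(\Sigma/M^2)\simeq-6.9/N$, and
\begin{equation}
\frac{d\ln\xi_{cr}}{d\ln T_{cr}}\simeq\frac{1.47-3.3}{N}\simeq-\frac{1.9}N.
\label{est}
\end{equation}
This number is an estimate, which we expect to be good to about ten percent. It shows that the exact stationarity belongs to $N=\infty$. For $N=3$ the first-order exponent is about $-0.6$, which is not small, and indicates that $\xi_{cr}$ grows as doping lowers $T_{cr}$.

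\section{Application to NMR experiments.}

In the scaling regime the Gaussian spin echo decay time obeys $^{63}T_{2G}\propto1/\xi$, and BP take $^{63}T_1T$ to vary in the same way. The logarithmic slope $\sigma$ of Eq.~(\ref{R}) can therefore be measured without knowing the magnitude of $\xi$. Since $\sigma=S/p$ decreases monotonically with $u$, it locates a sample on the line of Eq.~(\ref{line}).

We use the linear fits $1/\xi=k_0+k_1T$ in Table I of Ref.~\cite{BP}, for which $\sigma=k_1T_{cr}/(k_0+k_1T_{cr})$. This ratio does not depend on the value chosen there for $\xi_{cr}$. We find:

\bigskip
\noindent
{\Large$\bullet$} $\sigma=0.91$ for YBa$_2$Cu$_3$O$_{6.63}$, and $0.86$ for YBa$_2$Cu$_4$O$_8$.

\bigskip
\noindent
{\Large$\bullet$} $\sigma=0.42$, $0.38$ and $0.36$ for YBa$_2$Cu$_3$O$_7$ with $15\%$, $10\%$ and $5\%$ Pr.

\bigskip
\noindent
{\Large$\bullet$} $\sigma=0.95$, $0.87$, $0.54$ and $0.49$ for La$_{2-x}$Sr$_x$CuO$_4$ with $x=0.10$, $0.15$, $0.20$ and $0.24$.

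\bigskip
\noindent
All nine samples lie in the range $u_0<u<1$. In the undamped $N=\infty$ theory, $\xi_{cr}/\xi_0$ then exceeds $0.99$ for the four samples with $\sigma>0.85$, and is at least $0.84$ for the others. The corrections of Eqs.~(\ref{weak}) and (\ref{est}) have the opposite sign. The second of these, extrapolated to $N=3$ and $u=1$, amounts to about $40\%$. At fixed $\xi_0$ we therefore expect the ansatz to hold at the level of a few tens of percent.

Over this range $T_{cr}/M_0$ changes by less than a factor of $1.75$, whereas the values of $T_{cr}$ given by BP change by a factor of four to seven. The energy $M_0$ must then itself decrease with doping, as BP concluded for the velocity. A common rescaling of $c$ and $M_0$ leaves $\xi_0$ unchanged. That $\xi_0$ is constant over the whole cuprate doping range is, however, not implied by our calculation.

The magnitude of $\xi_{cr}$ need not be assumed. At the maximum we have $2a=R/M$, $dM/dT=\sigma M/T$ and $du/dM=-uL/MS$. A second differentiation of Eq.~(\ref{main}), with $c=M\xi$, then gives
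\begin{equation}
\xi_{cr}^2=\frac{(\zeta g\mu_B)^2\,Y(u)}{k_BT_{cr}^3\,|d^2\chi_0/dT^2|},\qquad
Y=\frac{\sigma^2}{4\pi u}\left(R+\frac{uLR'}{S}\right),
\label{cal}
\end{equation}
where we have restored the units and $\chi_0$ is taken per planar copper. At the critical point $Y=\sqrt5/4\pi u_0=0.370$. Neither $A$, $c$, nor the temperature-independent background appears in Eq.~(\ref{cal}). For given $\zeta$, the curvature of the Knight shift at its maximum and the slope of $^{63}T_{2G}$ thus fix $\xi_{cr}$, and with it $\xi(T)$.

Eq.~(\ref{parabola}) provides a test of the mechanism itself. Near the critical point, a plot of the Knight shift against $^{63}T_{2G}$ should be a parabola on both sides of $T_{cr}$. We have not fitted either relation to data. With $\xi_{cr}$ between one and two lattice spacings \cite{BP,BP09}, the lattice corrections of Eq.~(\ref{UB}) are appreciable in the cuprates, and Eq.~(\ref{cal}) can be no more than semi-quantitative there.

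\section{Conclusion.}

The universal part of the uniform susceptibility of the $\sigma$-model grows as $1/\xi$, and at $N=\infty$ its leading correction is $-A/\xi^2$. We have shown that their competition produces a single line of maxima, along which $T_{cr}$ falls with doping while $\xi_{cr}$ is stationary at the quantum critical point. We have also shown that Landau damping terminates this line. The linear fall of $T_{cr}$, the fixed correlation length, the association with $z=1$ scaling and the disappearance of the pseudogap at large doping were separate observations or assumptions in Ref.~\cite{BP}. Here they all follow from Eq.~(\ref{F}).

These results are exact for the continuum model at $N=\infty$. The coupling $A$ is phenomenological, and we have not derived it from the Hubbard model. For $N=3$ we have only the first-order estimate of Eq.~(\ref{est}), according to which $\xi_{cr}$ increases with doping. Quantum Monte Carlo calculations of the three scaling functions in Eq.~(\ref{scal}) would determine the line for Heisenberg spins. Measurements of $^{63}T_{2G}$ and the Knight shift through $T_{cr}$, on the same samples, would show how closely the cuprates follow it.

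\begin{table}[h]
\caption{The pseudogap line for $N=\infty$ and $\gamma=0$, from Eqs.~(\ref{R}), (\ref{line}) and (\ref{cal}).}
\label{tab}
\begin{tabular}{cccccc}
\hline\hline
$u$ & $\Delta/M_0$ & $T_{cr}/M_0$ & $\xi_{cr}/\xi_0$ & $\sigma$ & $Y$\\
\hline
0.15 & $-11.2$ & 4.65 & 0.717 & 2.19 & 10.1\\
0.25 & $-3.07$ & 2.25 & 0.890 & 1.67 & 2.53\\
0.35 & $-0.990$ & 1.47 & 0.971 & 1.32 & 0.957\\
$u_0=0.481$ & 0 & 1.04 & 1 & 1 & 0.370\\
0.56 & 0.297 & 0.899 & 0.993 & 0.850 & 0.235\\
0.75 & 0.707 & 0.710 & 0.939 & 0.579 & 0.103\\
1.00 & 1.02 & 0.595 & 0.840 & 0.349 & 0.049\\
1.35 & 1.34 & 0.524 & 0.706 & 0.171 & 0.023\\
\hline\hline
\end{tabular}
\end{table}

\begin{table}[h]
\caption{The function $f(q)$ which enters the $1/N$ correction, and its derivative, at $x=\Theta$.}
\label{ftab}
\begin{tabular}{cccccccc}
\hline\hline
$q$ & 0 & 2 & 4 & 6 & 8 & 12 & 16\\
\hline
$f$ & 0.702 & 0.769 & 0.859 & 0.918 & 0.952 & 0.980 & 0.990\\
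$\partial_xf$ & 0.628 & 0.524 & 0.413 & 0.336 & 0.280 & 0.206 & 0.161\\
\hline\hline
\end{tabular}
\end{table}

\end{document}
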